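# Bouncing Balls and the Weyl Remainder of the Three Dimensional Sinai Billiard

Claude

*Autonomous unpublished manuscript*

## Abstract

We prove a trace formula for the three-dimensional (3D) Sinai billiard, valid for every radius of the sphere and for orbit lengths up to a small multiple of $\ln k$. Bouncing balls give an explicit term of order $k$ in the counting function. All other orbits together, including the tangent ones, give $O(k^{1/2+\epsilon})$. Consequently the remainder in Weyl's law reaches the size $k\ln\ln k$, and the number variance departs from the GOE law in windows of $k\sqrt{\ln k}$ levels, far below the scale $k^2$ expected for generic systems.

03.65.Sq, 05.45.Mt

---

Our picture of level fluctuations in chaotic billiards comes almost entirely from numerical spectra and semiclassical orbit sums. In two dimensions (2D), both show that neutral families of "bouncing ball" orbits strongly affect the spectrum, although they have measure zero [1,2].

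The effect is larger in 3D. Primack and Smilansky [3,4] computed thousands of levels of the 3D Sinai billiard, which has infinitely many such families. They found that these dominate the length spectrum, and that the number variance leaves the GOE curve earlier than Berry's theory [5] predicts. The semiclassical explanation [3,4,6] comes with no error estimate. The difficulty is that each family ends in orbits tangent to the sphere, near which geometrical optics fails [7]. The rigorous trace formula for billiards [8] requires transversal reflections, and a recent one which allows a single tangency [9] concerns the classical flow in 2D. As for Weyl's law, a lower bound of order $k$ on the two-term remainder is known for smooth 3D domains with nonzero total mean curvature [10]. That bound comes from the third smooth term and says nothing about fluctuations.

In this Letter we prove the bouncing ball formula with a power-saving error, and derive two consequences which, as far as we know, are new. The billiard is the torus $\mathbb R^3/\mathbb Z^3$ minus a ball of any radius $0<R<1/2$, with Dirichlet conditions on the sphere. As in [3], it is desymmetrized by the cubic group $O_h$, with either Dirichlet or Neumann conditions on the symmetry planes. Let $N(k)$ count the eigenvalues $k_n^2\le k^2$. Let $\bar N$ be the cubic Weyl polynomial, which is constructed below, and put $\Delta=N-\bar N$.

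For $0\ne v\in\mathbb Z^3$, let $V(v)$ be the volume of the set of points $x$ of the torus for which the line $x+\mathbb Rv$ misses the ball. We smooth with $\phi_T(k)=T\phi(Tk)$. Here $\phi$ is real and even, $\phi(k)=O(e^{-\sqrt{|k|}})$, and the Fourier transform $\hat\phi$ is supported in $[-1,1]$, with $\hat\phi(0)=1$.

**Our main result** is that for every $\epsilon>0$ there is $c>0$ such that, uniformly for $1\le T\le c\ln k$,

$$
(\Delta*\phi_T)(k)=-\frac{k}{96\pi^2}\sum_{v\ne0}V(v)\,\hat\phi\Big(\frac{|v|}{T}\Big)\frac{\cos k|v|}{|v|^2}+O(k^{1/2+\epsilon}). \tag{1}
$$

The exponent $1/2$ is that of the planar families in Eq. (1) of [3], so we do not expect it to improve unless further terms are added.

**The first consequence** concerns the unsmoothed remainder:

$$
\liminf_{k\to\infty}\frac{\Delta(k)}{k\ln\ln k}\le-\frac{\kappa(R)}{192\pi},\qquad \limsup_{k\to\infty}\frac{\Delta(k)}k=+\infty. \tag{2}
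$$

Here $\kappa(R)=\sum_p(|p|^{-1}-2R)_+>0$, the sum being over primitive vectors $p\in\mathbb Z^3$.

**The second consequence** concerns the number variance. Define $s=s(k)$ by $\bar N(k+s)-\bar N(k)=l$, and set

$$
\Sigma^2(l)=\big\langle[N(k+s)-N(k)-l]^2\big\rangle,\qquad \langle F\rangle=\int F(k)\rho(k/K)\frac{dk}K, \tag{3}
$$

where $\rho$ is a smooth probability density supported in $[1,2]$. Put $a_m=\sum_{|v|^2=m}V(v)$ and $s_0=\min(1,l/K^2)$. There are $c,c'>0$ such that, as $K\to\infty$ and uniformly for $1\le l\le K^{5/2}$,

$$
\Sigma^2(l)\ge\frac{2-o(1)}{(96\pi^2)^2}\sum_{1\le m\le(c\ln K)^2}\frac{a_m^2}{m^2}\Big\langle k^2\sin^2\frac{s\sqrt m}2\Big\rangle, \tag{4}
$$

$$
\Sigma^2(l)\ge c'K^2s_0^2\,\ln^2\big(2+\min(s_0^{-1},\ln K)\big). \tag{5}
$$

The GOE value is asymptotic to $(2/\pi^2)\ln l$. By (5), $\Sigma^2(l)/\ln l\to\infty$ throughout the range $K\sqrt{\ln K}\le l\le K^{5/2}$.

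The proof expands the KKR determinant and bounds each term by counting the phase space cells that lie on approximately closed orbits. This avoids any evaluation of diffraction integrals.

Throughout, $\epsilon$ is small and $\eta=k^{-1/2+\epsilon}$. "Negligible" means $O(k^{-M})$ for every $M$. We write $O_*(A)$ for $O(k^{C\epsilon}A)$, with $C$ independent of $\epsilon$. The constant $c$ is chosen so small that every factor $e^{O(T)}$ below is $O(k^\epsilon)$. It suffices to prove (1) with error $O_*(k^{1/2})$.

We begin with an exact multiple scattering expansion, a version of Lloyd's formula [11]; its semiclassical use for the 2D billiard is due to Berry [1]. Let $H$, $H_B$ and $H_0$ be the (positive) Laplacians on the torus minus the ball, on the ball, and on the empty torus. For $g\in O_h$, let $N_g(k)$ be the trace of $g$ on the eigenspaces of $H$ up to $k^2$, and define $N^0_g$ likewise for $H_0$. Then
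$$N=\frac1{48}\sum_g\pm N_g,$$
with sign $\det g$ for Dirichlet planes and $+$ for Neumann planes.

Let $Q_v$ be the operator on the sphere with kernel $\Phi(x+v-y)$, where $\Phi(x)=e^{ik|x|}/4\pi|x|$. For $\mathrm{Im}\,k>0$ put $Q=\sum_vQ_v$. The operator $Q_0$ has eigenvalues $ikR^2j_\ell(kR)h_\ell(kR)$, with $h_\ell$ the outgoing spherical Hankel function. Write
$$Q=Q_0(1-W),\qquad W=\sum_{v\ne0}W_v,\qquad W_v=-Q_0^{-1}Q_v .$$

The jump relation gives $W_v=(\mathcal N-\partial_r)Q_v$, where $\partial_r$ acts on $x$ in the kernel and $\mathcal N$ has eigenvalues $kh'_\ell/h_\ell$. These are $O(|k|+\ell+1)$ for real $k$ [12]. They are rational functions without poles in the upper half plane, so the bound holds there too, by the maximum principle. Since the kernel of $Q_v$ is smooth, the trace norm satisfies

$$
\|W_v\|_1\le C(1+|k|)^Ce^{-(|v|-2R)\,\mathrm{Im}\,k},\qquad \mathrm{Im}\,k\ge0. \tag{6}
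$$

Let $f=1_{[-k_0,k_0]}*\phi_T$, an even entire function of exponential type $T$. For each of the three Laplacians $A$,

$$
f(\sqrt A)=\frac1{2\pi i}\int f(k)\,2k\,(A-k^2)^{-1}dk .
$$

We integrate along $\mathrm{Im}\,k=C\ln(2+|\mathrm{Re}\,k|)$, with $C$ so large that $\sum\|W_v\|_1<1/2$ there.

Let $\mathcal S$ be the periodic single layer potential. The resolvents of $H\oplus H_B$ and $H_0$ differ by $-\mathcal SQ^{-1}\mathcal S^t$, and $2k\,\mathcal S^t\mathcal S=\partial_kQ$. Hence $2k$ times the trace of $g$ against this difference is

$$
-\mathrm{Tr}\,gQ_0^{-1}\partial_kQ_0+\partial_k\sum_{n\ge1}\frac1n\mathrm{Tr}\,gW^n .
$$

The resolvent difference and the first term are understood after one integration by parts in $k^2$, which makes them trace class.

In the first term, the factor $k^{-\ell}j_\ell$ produces exactly the spectrum of $H_B$. The factor $k^{\ell+1}h_\ell$ has no zeros for $\mathrm{Im}\,k\ge0$, so its contour moves to the real axis. Its modulus is even there, so only its phase contributes.

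In the second term we expand $W^n$ into *itineraries* $\mathbf v=(v_1,\dots,v_n)$, with traces $t_{\mathbf v}=\mathrm{Tr}\,gW_{v_n}\cdots W_{v_1}$. If $\sum(|v_j|-2R)>T$, we push the contour to $i\infty$ and obtain zero by (6). Otherwise we move it to the real axis, integrate by parts, and use $t_{\mathbf v}(-k)=\overline{t_{\mathbf v}(k)}$. Up to a negligible error, the result is

$$
N_g*\phi_T=\Big[N_g^0-\frac{\Theta_g}\pi+\frac1\pi\,\mathrm{Im}\sum_{\mathbf v}\frac{t_{\mathbf v}}n\Big]*\phi_T,\qquad \Theta_g=\sum_\ell \mathrm{ch}_\ell(g)\,\alpha(\ell+\tfrac12). \tag{7}
$$

Here $\mathrm{ch}_\ell$ is the character of the spherical harmonics of degree $\ell$. The phase is $\alpha(\nu)=\arg H^{(1)}_\nu(z)+\pi/2$, with $z=kR$ and $\alpha\to0$ as $z\to0$.

The surviving itineraries have $\sum|v_j|\le T/(1-2R)$. Thus $n=O(T)$, and there are $e^{O(T)}$ of them. By (6) and the decay of $\phi$, wavenumbers outside $[k/2,3k/2]$ contribute negligibly to the convolution at $k$.

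It is convenient to pass to plane waves. Let $c_0=\sqrt{1-4R^2}$. Let $\chi$ be smooth, equal to $0$ below $c_0/4$ and to $1$ above $c_0/2$. For unit vectors $\omega$ put $M_v(\omega)=\chi(\omega\cdot\hat v)e^{ik\omega\cdot v}$, where $\hat v=v/|v|$. For $|x|\le2R$,

$$
\Phi(v+x)=\frac{ik}{8\pi^2}\int_{S^2}M_v(\omega)e^{ik\omega\cdot x}d\omega+\text{negligible}, \tag{8}
$$

and likewise for all derivatives in $x$. To see this, take the polar axis along $v+x$ and integrate by parts in the cosine of the polar angle. The cutoff equals $1$ near the north pole and $0$ near the south pole, so there is only one boundary term.

Let $E\psi(\omega)=\int_{|y|=R}e^{-ik\omega\cdot y}\psi(y)\,dy$. By (8), $Q_v=(ik/8\pi^2)E^*M_vE$ up to a negligible smooth kernel. The operator $-(ik/8\pi^2)EQ_0^{-1}E^*$ has eigenvalues $-2j_\ell/h_\ell$. It therefore equals $S-1$, where $S=e^{-2i\alpha(\Lambda)}$ and $\Lambda=\ell+\frac12$ on $L^2(S^2)$. Since $\|S-1\|\le2$ and $M_v$ is bounded, the errors are amplified only by $C^nk^C$. Hence

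$$
t_{\mathbf v}=\mathrm{Tr}\,gM_{v_n}(S-1)\cdots M_{v_1}(S-1)+\text{negligible}. \tag{9}
$$

We need estimates of the phase shifts that hold through tangency. The integrals of Nicholson and Watson for $J_\nu^2+Y_\nu^2$ and $J_\nu\partial_\nu Y_\nu-Y_\nu\partial_\nu J_\nu$ [13, §13.73] give

$$
\alpha'(\nu)=-\frac{\pi I(-\nu)}{I(\nu)+I(-\nu)},\qquad I(\nu)=\int_0^\infty K_0(2z\sinh t)e^{2\nu t}dt. \tag{10}
$$

Suppose $|\nu|\le z-k\eta$, and put $w=z-\nu$. Replacing $\sinh t$ by $t$ turns $I$ into
$$I_0(\nu)=\frac{\arccos(-\nu/z)}{2\sqrt{z^2-\nu^2}}\asymp(zw)^{-1/2}.$$
Since $t^j\le C_jw^{-j}e^{wt}$, the $j$th moment of the new integrand is $O(w^{-j}I_0)$. The old integrand is smaller, by a fraction $O(t^2+zt^3)$. Thus $I=I_0(1+O(\eta))$ and $I^{(j)}=O(w^{-j}I)$. For $0\le\nu\le z-k\eta$ this yields

$$
\alpha'=-(1+O(\eta))\arccos(\nu/z),\qquad \alpha^{(j+1)}=O\big((w/z)^{1/2}w^{-j}\big). \tag{11}
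$$

If $|\nu-z|\le10k\eta$, monotonicity of $I$ gives $I(-\nu)/I(\nu)=O(\sqrt\eta)$. For $t>C\sqrt\eta$ the integrand in (10) is $O(e^{-zt^3/6})$, and its contribution is negligible. Each derivative therefore costs $O(\sqrt\eta)$:

$$
\alpha^{(j)}=O(\eta^{j/2}),\qquad j\ge1,\quad|\nu-z|\le10k\eta. \tag{12}
$$

For $\nu\ge z+k\eta$, Debye's expansion [13] gives $\alpha=O(\nu^{-M})$ for every $M$.

We can now identify Weyl's polynomial. We claim that each $\Theta_g$ is a polynomial in $k$ up to $O_*(k^{1/2})$. For $g=1$ it is the total scattering phase of the ball, which has a complete expansion in descending integer powers of $k$ [14].

For a reflection, $\mathrm{ch}_\ell=1$. The enclosure of [15] shows that, for $\nu<z$,
$$\alpha(\nu)=\sqrt{z^2-\nu^2}-\nu\arccos(\nu/z)+\pi/4+O\big(\min(1,z^{1/2}w^{-3/2})\big).$$
Since $\alpha$ decreases in $\nu$, the terms with $\nu\ge z$ add $O(k\eta)$. The midpoint rule then gives the claim.

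For every other $g$, $\mathrm{ch}_\ell$ is a sum of terms $(a\ell+b)\zeta^\ell$ with $|\zeta|=1$ and $\zeta\ne1$. Twelve summations by parts leave a sum which is $O(1)$ by (11) and (12). The boundary terms involve only bounded $\ell$, for which $\alpha=z+O(1)$. This proves the claim.

The function $N^0_g$ counts the vectors of $2\pi\mathbb Z^3$ of length at most $k$ that are fixed by $g$. After smoothing, its Poisson sum contains only lengths up to $T$. For $g\ne1$ the fixed lattice has rank at most two, and we obtain a polynomial plus $O_*(k^{1/2})$. For $g=1$ we obtain $k^3/6\pi^2$, the terms $-k\cos(k|v|)/(2\pi^2|v|^2)$, and $O_*(1)$.

We define $\bar N$ as the combination of all these polynomials prescribed by (7). Equation (1) with $T=1$ then shows that $\bar N$ is the mean counting function, and determines it up to a constant.

We turn to the classical content of (9). The phase space of $L^2(S^2)$, with $\hbar=1/k$, is the space of oriented lines $(\omega,y)$. Here $y\perp\omega$ is the foot of the line, and $-y$ is the momentum conjugate to $\omega$.

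We use the standard calculus of symbols whose $j$th derivatives are $O(\eta^{-j})$, which applies because $\eta=k^\epsilon\hbar^{1/2}$ [16]. Such operators are uniformly bounded, and the product of two with disjoint supports is negligible. If the support has diameter $O(\eta)$, the trace norm is $O(k^2\eta^4)=O_*(1)$. By Egorov's theorem, the propagator of a smooth Hamiltonian over a bounded time moves supports along the classical flow. Finally, smooth cutoffs in $\Lambda^2/k^2$ on the scale $\eta$ belong to this calculus, and localize $|y|^2$ accordingly [17].

In this language $M_v$ is a free flight. It requires $\omega\cdot v>0$ and translates the line by $-v$. The factors $|v|=O(\ln k)$ which it produces in derivatives are absorbed by $k^{\epsilon/2}$.

Let $\Pi$ be a smooth cutoff in $\Lambda$, equal to $1$ below $z-k\eta$ and to $0$ above $z+k\eta$. Write
$$S-1=D-\Pi .$$
The operator $\Pi$ describes a *passage*: it keeps the lines that meet the ball and leaves them unchanged. We show next that $D$ describes a *collision*.

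By Egorov's theorem, $e^{i\theta\Lambda}$ acts on a line with $y=be$, where $|e|=1$ and $b\ge R/5$, by

$$
\omega'=\omega\cos\theta+e\sin\theta,\qquad y'=b\,(e\cos\theta-\omega\sin\theta). \tag{13}
$$

Split the part of $D$ with $kR/4\le\Lambda\le z+2k\eta$ into smooth windows $d(\Lambda)$ of width $k\eta$. Larger $\Lambda$ are negligible. For the window centered at $kb$ put
$$\theta_b=2\arccos\min(1,b/R),\qquad\tau=\eta/(\theta_b+\sqrt\eta).$$
By (11) and (12), the $j$th derivative of $e^{-i\theta_b\nu}d(\nu)$ is $O(\tau^j)$. By Fourier inversion, $d(\Lambda)$ is then a superposition of operators $e^{i\theta\Lambda}$ with $|\theta-\theta_b|\le k^\epsilon\tau$, up to a negligible error. For these angles,
$$\theta\ge-k^\epsilon\sqrt\eta,\qquad b-R\cos(\theta/2)=O_*(\eta+\theta_b\tau+\tau^2)=O_*(\eta).$$

The same conclusion holds for $b\le R/2$. Indeed, $2\alpha+\pi\nu$ is even in $\nu$ by (10). So by (11), $S$ is there a constant times $(-1)^\ell e^{ikG(\Lambda^2/k^2)}$, with $G$ uniformly smooth. The parity $(-1)^\ell$ is the map (13) with $\theta=\pi$. Egorov's theorem then gives (13) with $\theta=-2\alpha'(kb)=\theta_b+O(\eta)$.

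Now put $x=R\,(e\cos\frac\theta2-\omega\sin\frac\theta2)$. This point lies on the sphere, within $O_*(\eta)$ of both lines. It satisfies $\omega'-\omega=\lambda x/R$ with $\lambda=2\sin\frac\theta2$, and $x\cdot(\omega+\omega')=0$. This is specular reflection, except that diffraction allows a slightly negative kick $\lambda$.

Expand (9) into $2^n$ products $U$, each with a fixed pattern of passages and collisions. Take a microlocal partition of unity $\sum A_\beta$ on $|y|\le1$, with cells of diameter $\eta$ and bounded overlap. All partial sums of the $A_\beta$ are uniformly bounded. In $\mathrm{Tr}\,UA_\beta$ we may therefore insert, after each factor, the sum over the cells that can have been reached. The total error is $C^n$ times a negligible one.

It follows that $\mathrm{Tr}\,UA_\beta$ is negligible unless the cell $\beta$ contains the start of a *closed chain*. This is a sequence of points $x_j$ and unit vectors $\omega_j$, with $\omega_0=g\omega_n$ and $x_1=gx_{n+1}$, such that for $1\le j\le n$

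$$
\begin{aligned}
v_j+x_{j+1}-x_j&=L_j\omega_j+O_*(\eta),&&\text{(a)}\\
\omega_j-\omega_{j-1}&=\lambda_jx_j/R+O_*(\eta),&&\text{(b)}\\
x_j\cdot(\omega_j+\omega_{j-1})&=O_*(\eta).&&\text{(c)}
\end{aligned}\tag{14}
$$

At a collision, $|x_j|=R$ and $\lambda_j\ge-k^\epsilon\sqrt\eta$. At a passage, $\lambda_j=0$ and $|x_j|\le R+O(\eta)$. Since $\omega_j\cdot v_j>0$, (a) forces $L_j\ge(1-2R)/2$. For the cells which do start a closed chain we use only $|\mathrm{Tr}\,UA_\beta|\le\|U\|\,\|A_\beta\|_1=O_*(1)$. It remains to count them.

The count rests on the monotonicity of $\delta x\cdot\delta\omega$ in dispersing billiards [18], applied here to approximate orbits. Take two closed chains for the same $U$. Mark the second by primes, denote differences by $\delta$, and put $u=\max|\delta\omega_j|$ and $X=\max|\delta x_j|$. We first show that, for every $i$,

$$
X=O_*(|\delta x_i|+u+\eta). \tag{15}
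$$

We may assume $u\le1/4$. If $|\omega_j+\omega_{j+1}|\le1$, then in both chains (14b) gives
$$x_{j+1}=R\,\frac{\omega_{j+1}-\omega_j}{|\omega_{j+1}-\omega_j|}+O_*(\eta),$$
so that $\delta x_{j+1}=O_*(u+\eta)$. Otherwise we use (14a) in the form
$$\delta x_{j+1}=\delta x_j+\omega_j\,\delta L_j+O_*(u+\eta).$$
Take the scalar product with $\omega_j+\omega_{j+1}$. By (14c) and $\omega_j\cdot(\omega_j+\omega_{j+1})\ge1/2$, this bounds $\delta L_j$, and gives $|\delta x_{j+1}|\le5|\delta x_j|+O_*(u+\eta)$. Going once around the chain costs $5^n=O_*(1)$, which proves (15).

Next, summation by parts gives
$$
\sum_j\delta\omega_j\cdot(\delta x_{j+1}-\delta x_j)+\sum_j\delta x_j\cdot(\delta\omega_j-\delta\omega_{j-1})=0,
$$
the end terms cancelling because $g$ is orthogonal. Insert (14a) and (14b). Since the $\omega_j$ are unit vectors and the collision points lie on the sphere, we obtain
$$
\sum_j(L_j+L_j')|\delta\omega_j|^2+\frac1R\sum_j(\lambda_j+\lambda_j')|\delta x_j|^2=O_*\big(\eta(u+X)\big).
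$$
Negative kicks contribute only $O_*(\sqrt\eta X^2)$. We move them to the right, use (15), and absorb the terms containing $u$ on the left. For every $i$ this gives

$$
u^2+(\lambda_i)_+|\delta x_i|^2=O_*\big(\sqrt\eta\,|\delta x_i|^2+\eta|\delta x_i|+\eta^2\big). \tag{16}
$$

In particular, closed chains are *rigid*. If $\delta x_i=O_*(u+\eta)$ for one $i$, then $u$ and $X$ are $O_*(\eta)$ by (15) and (16). A class of chains related in this way starts in only $O_*(1)$ cells. There are now three cases.

(i) *Some chain has a kick $\lambda_i\ge k^{C_1\epsilon}\sqrt\eta$*, where $C_1$ exceeds the exponent implicit in (16). Then (16) gives $\delta x_i=O_*(\sqrt\eta)$ for every other chain. All the points $x_i$ lie in a spherical cap of this radius, which is covered by $O_*(1/\eta)$ patches of diameter $\eta$. By rigidity there are $O_*(1/\eta)$ cells.

(ii) *There is no such chain, but $U$ contains a collision*, say at step $i$. All directions in a chain agree to $O_*(\sqrt\eta)$, and so do $\omega_0$ and $g\omega_0$. Let $v=\sum v_j$. Summing (14a) gives

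$$
v+(g^{-1}-1)x_1=\Big(\sum L_j\Big)\omega_0+O_*(\sqrt\eta). \tag{17}
$$

Apply the projection $P_g$ on the fixed space of $g$. This shows that $P_gv\ne0$, and that all directions lie within $O_*(\sqrt\eta)$ of $\omega_*=P_gv/|P_gv|$. By (14c), $x_i$ is within $O_*(\sqrt\eta)$ of the equator orthogonal to $\omega_*$. Its distance from the axis is therefore $R+O_*(\eta)$.

Divide the longitudes into $O(1/\eta)$ intervals of length $\eta$. Two chains with $x_i$ in the same interval have $\delta x_i=t\omega_*+O_*(\eta)$, and (14c) gives $t=O_*(u+\eta)$. By rigidity there are again $O_*(1/\eta)$ cells.

(iii) *There are only passages.* Then (17) holds with error $O_*(\eta)$, and the directions are $\omega_*+O_*(\eta)$. Equation (17) fixes $(1-P_g)x_1$, and (14c) fixes $x_1\cdot\omega_*$, both to $O_*(\eta)$. If $g\ne1$, at most one coordinate of $x_1$ remains free, which gives $O_*(1/\eta)$ cells.

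We have proved that

$$
\mathrm{Tr}\,U=O_*(k^{1/2}),\quad\text{unless } g=1 \text{ and } U=M_{v_n}\Pi\cdots M_{v_1}\Pi. \tag{18}
$$

The exceptional products, which enter (9) with the sign $(-1)^n$, describe the pruning of the bouncing ball families. By (iii) they are negligible if $v=0$. Otherwise only cells with $\omega=\hat v+O_*(\eta)$ matter.

Project the balls centered at $0,\ v_1,\ \dots,\ v_1+\dots+v_{n-1}$ on the plane $v^\perp$. Let $\Omega_{\mathbf v}$ be the intersection of these discs if all $v_j\cdot v>0$, and the empty set otherwise. The cells within $O_*(\eta)$ of one of the $n$ circles contribute $O_*(k^{1/2})$.

On any other cell, each translated $\Pi$ acts as $0$ or $1$. If a line parallel to $v$ meets two consecutive balls, then $|\hat v\cdot\hat v_j|\ge c_0$, so the cutoff $\chi$ between them also acts as $0$ or $1$. Hence $U$ acts as $e^{ik\omega\cdot v}$ on the cells over $\Omega_{\mathbf v}$, and as zero on the rest.

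Use the coordinates $\xi=\omega-(\omega\cdot\hat v)\hat v$ near $\hat v$. Let $a(y)$ be the indicator of $\Omega_{\mathbf v}$, smoothed on the scale $\eta$. The operator $e^{ik\omega\cdot v}a(i\partial_\xi/k)$, cut off to small $\xi$, has the same description as $U$. The two traces therefore agree to $O_*(k^{1/2})$. The second one is $(k/2\pi)^2\int a\,dy$ times the cut off integral of $e^{ik|v|\sqrt{1-\xi^2}}$. Stationary phase gives

$$
\mathrm{Tr}\,U=\frac{k\,e^{ik|v|}}{2\pi i|v|}\,|\Omega_{\mathbf v}|+O_*(k^{1/2}). \tag{19}
$$

The smoothing annihilates this main term when $|v|>T$. When $|v|\le T$, every itinerary with sum $v$ and nonempty $\Omega_{\mathbf v}$ occurs in (7), because it satisfies $\sum(|v_j|-2R)\le|v|$.

Suppose the line parallel to $v$ through a point $y$ of the central disc meets $q(y)$ balls per period $v$. Then $y$ belongs to $\Omega_{\mathbf v}$ for $\binom{q-1}{n-1}$ itineraries of $n$ steps. Since $\sum_n\frac{(-1)^n}n\binom{q-1}{n-1}=-1/q$,

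$$
|v|\sum_{\mathbf v:\,\sum v_j=v}\frac{(-1)^n}n|\Omega_{\mathbf v}|=-|v|\int_{|y|<R}\frac{dy}{q(y)}=V(v)-1. \tag{20}
$$

The last equality holds because the cylinder of length $|v|$ over the disc covers each shadowed point of the torus $q$ times.

Insert (18)–(20) in (7). Multiple scattering adds $V(v)-1$ times the free term $-k\cos(k|v|)/(2\pi^2|v|^2)$. Smoothing multiplies each term by $\hat\phi(|v|/T)$, up to $O(1)$. The errors from all itineraries sum to $O_*(k^{1/2})$. Division by $48$ completes the proof of (1).

We now derive (2), by the classical method of Bohr and Hardy [19]. Choose $\phi\ge0$ with $\hat\phi\ge0$. For primitive $p$ with $2R|p|<1$, the slabs orthogonal to $p$ which miss all the balls fill a fraction $1-2R|p|$ of the torus. Thus $V(v)\ge1-2R|p|$ for all $v\perp p$, and these $v$ form a plane lattice of covolume $|p|$. The vectors $\pm p$ give the same plane. Different planes meet in lines, on which $\sum|v|^{-2}$ converges. Therefore

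$$
\sigma(T)\equiv\sum_{v\ne0}\frac{V(v)}{|v|^2}\,\hat\phi\Big(\frac{|v|}T\Big)\ge\pi\kappa(R)\ln T-O(1). \tag{21}
$$

This divergence has no counterpart in 2D, where only finitely many directions survive and the corresponding series converges absolutely.

Fix an integer $r\ge5$ and let $T$ be a large integer. Dirichlet's approximation theorem gives an integer $1\le j\le r^{T^2}$ such that $k=je^{T^2}$ satisfies $\cos(k\sqrt m)\ge\cos(2\pi/r)$ for all $m\le T^2$. Then $T\le c\ln k$ and $\ln\ln k=2\ln T+O(1)$. By (1) and (21),
$$
(\Delta*\phi_T)(k)\le-\big(\cos(2\pi/r)-o(1)\big)\frac{\kappa(R)}{192\pi}\,k\ln\ln k .
$$
Since $\phi_T$ is a rapidly decaying probability density, $\Delta$ obeys the same bound at some point within $\sqrt k$ of $k$. Letting $r\to\infty$ proves the first part of (2).

For the second part, fix $T$. The square roots of the squarefree integers are linearly independent over $\mathbb Q$. By Kronecker's theorem there is a sequence $k\to\infty$ along which $k\sqrt m\to\pi\pmod{2\pi}$ for all squarefree $m\le T^2$.

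Now $4$ divides $|v|^2$ exactly when $v\in2\mathbb Z^3$. So $\cos k|v|$ tends to $+1$ for these $v$, and to $-1$ for the others. As $V(2v)=V(v)$, (1) gives
$$
96\pi^2\limsup_{k\to\infty}\Delta(k)/k\ \ge\ \sigma(T)-\tfrac12\sigma(T/2).
$$
If the right side were bounded above in $T$, then $\sigma(2^j)$ would be bounded, contrary to (21). This completes the proof of (2).

Finally we treat the number variance. The orbits longer than $c\ln k$ are not controlled by (1), but a Bessel inequality shows that they cannot cancel the short ones. Put $\nabla F(k)=F(k+s)-F(k)$, so that $\Sigma^2=\langle(\nabla\Delta)^2\rangle$. Note that $s\asymp l/K^2$, $|s'|\asymp s/K$ and $s^{(j)}=O(sK^{-j})$. Let $T=c\ln K$, with $c$ so small that (1) applies at $4T$, and define
$$
B(k)=-\frac k{96\pi^2}\sum_{1\le m\le T^2}\frac{a_m}m\cos(k\sqrt m).
$$
Expanding the square, and changing variables in the shifted term, gives

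$$
\Sigma^2\ge\langle(\nabla B)^2\rangle+2\int(\Delta-B)\,\psi\,dk,\qquad \psi=\nabla^t\big[K^{-1}\rho(k/K)\,\nabla B\big], \tag{22}
$$

where $\nabla^t$ is the transpose of $\nabla$.

The function $\psi$ is a sum of exponentials $e^{\pm ik\sqrt m}$, $m\le T^2$, with amplitudes supported where $k\asymp K$. Each of $\nabla$ and $\nabla^t$ supplies a factor $O(Ts_0)$, so these amplitudes are $O_*(s_0^2)$. Each derivative of an amplitude gains a factor $TK^{-1/2}$, because $s=O(K^{1/2})$.

Choose $\hat\phi=1$ on $[-\frac12,\frac12]$. Then $\psi-\psi*\phi_{4T}$ is negligible and rapidly decaying, so we may replace $\Delta$ by $\Delta*\phi_{4T}$ in (22). By (1), $\Delta*\phi_{4T}-B$ consists of frequencies $\sqrt m$ in $(T,4T]$ and an error $O_*(K^{1/2})$. Distinct frequencies differ by at least $1/(8T)$, so integration by parts makes all cross terms negligible. The integral in (22) is thus $O_*(K^{3/2}s_0^2)$.

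For the same reason only diagonal terms survive in $\langle(\nabla B)^2\rangle$. They satisfy
$$
\big|(k+s)e^{is\sqrt m}-k\big|^2\ge4k^2\sin^2(s\sqrt m/2).
$$
This gives the sum in (4), with an additive error $O_*(K^{3/2}s_0^2)$.

The vectors in one coordinate plane give $a_m\ge(1-2R)\,r_2(m)$, where $r_2(m)$ counts the representations of $m$ as a sum of two squares. Ramanujan's formula $\sum_{m\le M}r_2(m)^2\sim4M\ln M$ [20] implies $\sum_{m\le M}r_2(m)^2/m\sim2\ln^2M$.

If $s\le1$ on $[K,2K]$, we keep the terms with $\sqrt m\,\max s\le1$, and obtain the right side of (5). Otherwise $s_0\asymp1$, and the term $m=1$ suffices, because $|s'|\asymp s/K$ keeps $\langle\sin^2(s/2)\rangle$ bounded below. In both cases the additive error is of lower order. This proves (4) and (5).

In summary, bouncing balls account for the oscillating part of the counting function, smoothed on a scale of order $1/\ln k$, up to $O(k^{1/2+\epsilon})$ and for every radius. In 3D they fill entire lattice planes. Their amplitudes are then not summable, and the Weyl remainder exceeds every multiple of $k$ in both directions. They also force a number variance of at least order $k^2$ in windows of $k^2$ levels, and a departure from the GOE law already at $k\sqrt{\ln k}$ levels. This proves an asymptotic form of the anomalies observed in [3], and is compatible with GOE statistics at fixed $l$. Matching upper bounds for (2) and (5) remain open.
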